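\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sampling List Packings with a Linear Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that list packings of a graph of maximum degree $\Delta$, i.e., decompositions of its color lists into disjoint proper colorings, can be sampled and approximately counted in polynomial time as soon as the list size $q$ is a sufficiently large constant times $\Delta$. The previous bound, due to Camrud, Davies, Karduna, and Lee, required $q \ge C\Delta^2$. We analyze the same Glauber dynamics as they do. A recursive coupling of random perfect matchings gives mixing time $O(n \log (nq))$ whenever $q \ge 5\Delta+5$. By measuring influences in a Euclidean norm instead, we extend rapid mixing to $q \ge (3+\epsilon)\Delta$ for large $q$.
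\end{abstract}

\section{Introduction}

Suppose each vertex of a graph has a list of $q$ colors. A list coloring picks one color from each list so that adjacent vertices get different colors. A \emph{list packing} is a sequence of $q$ such colorings which between them use every color of every list. Packings were introduced by Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK}, and include Latin rectangles as the case of a complete graph with equal lists. If the maximum degree is $\Delta$, they exist whenever $q \ge 2\Delta$~\cite{CCDK}, and Zhang~\cite{zhang} recently showed that $q \ge \Delta + o(\Delta)$ is enough.

For a single coloring, it has been known since the work of Jerrum~\cite{jerrum} that sampling needs only a constant factor more colors than the greedy bound $\Delta+1$. For packings, the known bounds for sampling and for existence differ by a factor of order $\Delta$. Camrud, Davies, Karduna, and Lee~\cite{CDKL} proved that the natural Glauber dynamics mixes rapidly when $q \ge C\Delta^2$, and left open whether a linear number of colors suffices.

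We show that it does. The dynamics mixes rapidly on every graph when $q \ge 5\Delta+5$, and when $q \ge (3+\epsilon)\Delta$ provided $q$ is large. As a corollary, we obtain an approximation scheme for the number of packings, whose running time is polynomial in $q$ and $\Delta$ as well as in the number of vertices.

What makes the problem awkward is that the state of a vertex is a permutation. If one coloring is forced to change its color at a vertex, it must take a color from another coloring, which may in turn have to take one from a third. We show that this chain of displacements can be closed after a constant number of steps on average. We then show that in a suitable Euclidean norm it asymptotically costs nothing.

\section{Preliminaries}

\subsection{Packings and Boards}

Let $G$ have $n$ vertices and maximum degree at most $\Delta$, where $\Delta \ge 1$, and let each vertex $v$ have a list $L(v)$ of size $q$. We picture $[q] \times L(v)$ as a square array of \emph{cells}, with one row for each coloring and one column for each color. A bijection $\sigma_v : [q] \to L(v)$ is a set of $q$ cells, one in each row and column. A packing is a tuple $(\sigma_v)$ of bijections with $\sigma_u \cap \sigma_v = \emptyset$ for every edge $uv$. We write $\Omega$ for the set of packings.

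A \emph{board} is a square array in which each cell is either \emph{open} or \emph{blocked}, and a \emph{line} is a row or a column. An \emph{$(m,D)$-board} has $m$ rows and at most $D$ blocked cells in each line. A \emph{matching} is a set of open cells with no two in a line, and it is \emph{perfect} if it has size $m$. By Hall's theorem, an $(m,D)$-board has a perfect matching if $m \ge 2D$.

We write $\mu_H$, or just $\mu$, for the uniform distribution on the perfect matchings $\sigma$ of a board $H$, and $\mu(g)$ for the expectation of a function $g$. For a set $S$ of cells, let $\mu[S]$ be the probability that $S \subseteq \sigma$, and let $\mu^S$ be $\mu$ conditioned on this event. We put
\[
p_e = \mu[\{e\}] \quad \text{and} \quad p_S = \prod_{e \in S} p_e \, .
\]
Conditioning on a matching of size $k$ amounts to deleting its rows and columns, which leaves an $(m-k,D)$-board. In particular, this conditioning is possible whenever $m-k \ge 2D$.

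\subsection{The Glauber Dynamics}
\label{sec:glauber}

Given a packing, the board of $v$ is $[q] \times L(v)$ with every cell used by a neighbor of $v$ blocked. Each neighbor blocks at most one cell per line, so this is a $(q,\Delta)$-board. A step of the \emph{Glauber dynamics} picks a uniformly random vertex $v$ and replaces $\sigma_v$ by a uniformly random perfect matching of its board. The chain is reversible with respect to the uniform distribution on $\Omega$. Its mixing time $\tmix(\delta)$ is the number of steps needed to come within total variation distance $\delta$ of this distribution from the worst initial state.

The chain is irreducible when $q \ge 2\Delta+2$~\cite{CDKL}. We recall why, since we will need this when some vertices are \emph{pinned} to fixed values. Suppose we want to give $v$ a bijection $\tau$ that is compatible with its pinned neighbors. We first move each unpinned neighbor to a matching that also avoids $\tau$. This is possible because blocking $\tau$ leaves that neighbor a $(q,\Delta+1)$-board. Then $v$ can move to $\tau$. To reach a given packing, we do this at each vertex in turn, regarding those already treated as pinned.

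The best previous bound on the mixing time is the following~\cite{CDKL}.

\begin{theorem}[Camrud, Davies, Karduna, and Lee]
There is a constant $C$ such that, for fixed $\Delta$ and fixed $q \ge C\Delta^2$, the Glauber dynamics has $\tmix(\delta) = O(n \log (n/\delta))$.
\end{theorem}

\noindent
Their proof uses path coupling~\cite{bubley-dyer} with the Cayley metric, which counts transpositions. A transposition at $u$ changes at most four cells on the board of a neighbor. They show that when one cell is blocked, the old and new random matchings can be coupled at expected distance $O(\Delta/q)$. Since $u$ has up to $\Delta$ neighbors, the coupling contracts when $\Delta^2/q$ is small. They identify the factor $\Delta$ in the bound $O(\Delta/q)$ as the main obstacle to a linear result.

\section{Related Work}

A packing is a list coloring of the Cartesian product of $G$ with $K_q$. That graph has degree up to $\Delta+q-1$ and lists of size only $q$. It is therefore out of reach of sampling theorems for colorings that require more colors than the degree, such as~\cite{jerrum,CDMPP}.

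Path coupling arguments are often sensitive to the metric, as in Vigoda's analysis of independent sets~\cite{vigoda} and that of Chen et al.\ for colorings~\cite{CDMPP}. For hard disks, Hayes and Moore~\cite{hayes-moore} let the cost of a disagreement at one particle depend on its size, and they exchange the labels of two particles when this brings the configurations closer. We use versions of both devices. Our coupling of matchings is recursive in the manner of Goldberg, Martin, and Paterson~\cite{GMP}. It relies on the fact that a disagreement between matchings travels along a single path, which van den Berg and Brouwer~\cite{vdBB} exploited for the monomer--dimer model.

For our second theorem, we pass from two adjacent vertices to the whole graph by squaring a sum of projections. This method comes from quantum spin chains~\cite{knabe,FNW}, and Caputo~\cite{caputo} applied it to Markov chains. The work lies in the two-vertex estimate. When no cells are blocked and the lists are equal, that estimate concerns the derangement graph, whose least normalized eigenvalue Renteln~\cite{renteln} found to be $-1/(q-1)$ using representation theory. Our boards have no symmetry. We use instead the principle that contraction in any norm bounds eigenvalues~\cite{chen}, and the variance decomposition behind spectral independence~\cite{alev-lau,ALO}.

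\section{Main Result}

We prove two theorems. The first is explicit and applies to every degree.

\begin{theorem}
\label{thm:coupling}
If $q \ge 5\Delta+5$, the Glauber dynamics on list packings has
\[
\tmix(\delta) \le \lceil 12 \, n \ln (nq/\delta) \rceil \, .
\]
Moreover, let $\alpha = (7+\sqrt{5})/2 = 4.618...$ and fix $\epsilon > 0$. Then $\tmix(\delta) = O(n \log (nq/\delta))$ whenever $q \ge (\alpha+\epsilon)\Delta$ and $q$ is sufficiently large in terms of $\epsilon$.
\end{theorem}

\noindent
The second needs fewer colors.

\begin{theorem}
\label{thm:gap}
For each $0 < \epsilon \le 1$ there is a $q_0$ such that, if $q \ge (3+\epsilon)\Delta$ and $q \ge q_0$, the Glauber dynamics has spectral gap at least $\epsilon/(3n)$. Hence
\[
\tmix(\delta) \le \left\lceil \frac{3n}{\epsilon} \bigl( nq \ln q + \ln (1/\delta) \bigr) \right\rceil .
\]
For fixed $q$ in this range, $\tmix(\delta) = O(n \log (n/\delta))$.
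\end{theorem}

\begin{corollary}
\label{cor:count}
Under the hypotheses of either theorem there is a fully polynomial randomized approximation scheme for $|\Omega|$, with $q$ and $\Delta$ part of the input.
\end{corollary}

\noindent
All three statements also hold for \emph{correspondence packings}, in which each edge $uv$ forbids an arbitrary partial matching between $L(u)$ and $L(v)$. Each neighbor still blocks at most one cell per line. Beyond that, our proofs examine one edge at a time, and on one edge we can rename the colors so that the forbidden pairs are the equal ones.

Our distance between two bijections is
\[
h(\sigma,\sigma') = |\sigma \setminus \sigma'| \, ,
\]
the number of rows in which they differ. Thus a cycle on $k$ rows costs $k$, rather than the $k-1$ of the Cayley metric. This matches our bound on the damage such a cycle does to a neighbor, which is proportional to $k$. With the Cayley metric, the calculation below would give $5$ in place of $\alpha$.

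Sections~\ref{sec:pc}--\ref{sec:analysis} prove Theorem~\ref{thm:coupling}. Sections~\ref{sec:dense}--\ref{sec:gap} use the same coupling to prove Theorem~\ref{thm:gap}.

\subsection{Path Coupling}
\label{sec:pc}

For distributions $\nu,\nu'$ on bijections, let $W(\nu,\nu')$ be the least expected value of $h$ over all couplings. This is a metric. We extend the dynamics to all tuples of bijections, proper or not, using the same update rule; this makes sense whenever $q \ge 2\Delta$. The distance between two tuples is $\sum_v h(\sigma_v,\sigma'_v)$, an integer no larger than $nq$.

In this setting, the theorem of Bubley and Dyer~\cite{bubley-dyer} (see also~\cite[Chapter 14]{LPW}) reads as follows. Let $\kappa < 1$. Suppose that, for every two tuples differing at a single vertex, one step can be coupled so that their expected distance is at most $1-(1-\kappa)/n$ times what it was. Then
\begin{equation}
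\label{eq:pc}
\tmix(\delta) \le \left\lceil \frac{n \ln (nq/\delta)}{1-\kappa} \right\rceil .
\end{equation}

\subsection{Coupling Perfect Matchings}

We begin with a standard switching argument.

\begin{lemma}
\label{lem:marginal}
In an $(m,D)$-board with $m > 2D$, every cell has $p_e \le 1/(m-2D)$.
\end{lemma}

\begin{proof}
Let $\sigma$ contain $e=(i,c)$. For at least $m-1-2D$ rows $j \ne i$, both $(i,\sigma(j))$ and $(j,c)$ are open. Exchanging the colors of rows $i$ and $j$ then gives a perfect matching without $e$. The new matching determines $j$, as the row holding $c$, and hence determines $\sigma$. Therefore $1-p_e \ge (m-1-2D)\,p_e$.
\end{proof}

Suppose $m \ge 2D+2$, and let $B$ be a set of cells such that $H$ is still an $(m,D)$-board after $B$ is blocked. Blocking these cells one at a time and applying Lemma~\ref{lem:marginal} gives
\begin{equation}
\label{eq:avoid}
\mu_H(\sigma \cap B = \emptyset) \ge \left( 1 - \frac{1}{m-2D} \right)^{|B|} \ge 4^{-|B|/(m-2D)} \, .
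\end{equation}

Next we consider changing a single line.

\begin{lemma}
\label{lem:line}
Let $K$ and $K'$ be $(m,D)$-boards, with $m>2D$, that agree outside a line $\Lambda$. Suppose each has at most $b$ open cells that are blocked in the other. Let $K^+$ be the board obtained by opening all of $\Lambda$. Then $\mu_K$ and $\mu_{K'}$ are mixtures of the distributions $\mu_{K^+}^e$ for $e \in \Lambda$, and the two laws of $e$ are within total variation distance $b/(m-2D)$.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the sets of open cells of $\Lambda$ in the two boards. Then $\mu_K$ and $\mu_{K'}$ are $\mu_{K^+}$ conditioned on $e \in N$ and on $e \in N'$ respectively. Say the first event is at least as likely as the second. Then every cell of $N'$ is at least as likely under $\mu_{K'}$ as under $\mu_K$. So the total variation distance is $\mu_K(e \in N \setminus N')$, and Lemma~\ref{lem:marginal} applies.
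\end{proof}

Fix $D \ge 1$. For $m>2D$, let $w(m)$ be the maximum of $W(\mu^e,\mu^{e'})$ over all $(m,D)$-boards and all pairs of open cells $e,e'$ in a common line. Clearly $2 \le w(m) \le m$.

\begin{lemma}
\label{lem:cycle}
For $m \ge 2D+2$,
\[
w(m) \le 2 + \frac{D}{m-1-2D} \bigl( w(m-1)-1 \bigr) \, .
\]
\end{lemma}

\begin{proof}
Since $h$ is unchanged by transposing the board, we may take $e=(i,c)$ and $e'=(i,c')$ with $c \ne c'$. Under $\mu^e$ the remaining rows must use column $c'$, while under $\mu^{e'}$ they must use column $c$. We give these two columns the same label.

That is, delete row $i$, and replace columns $c$ and $c'$ by a single column $*$. Call the result $K$ if $*$ is a copy of $c'$, call it $K'$ if $*$ is a copy of $c$, and call it $K^+$ if $*$ is entirely open. These are $(m-1,D)$-boards, and after relabeling $\mu^e$ and $\mu^{e'}$ become $\mu_K$ and $\mu_{K'}$.

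Let $j$ and $j'$ be the rows matched to $*$. By Lemma~\ref{lem:line}, we can couple them so that $j \ne j'$ with probability at most $D/(m-1-2D)$. If $j=j'$, we complete both matchings in the same way. The original matchings then differ only in rows $i$ and $j$.

If $j \ne j'$, we use an optimal coupling of $\mu_{K^+}^{(j,*)}$ and $\mu_{K^+}^{(j',*)}$. These matchings already differ in rows $j$ and $j'$, so restoring the labels adds only row $i$ to the disagreement. The expected distance in this case is at most $1+w(m-1)$.
\end{proof}

Applying Lemma~\ref{lem:cycle} $t$ times gives
\begin{equation}
\label{eq:w}
w(m) \le 1 + \frac{1}{1-\theta} + m\theta^t \, , \quad \text{provided that } 0 < \theta = \frac{D}{m-t-2D} < 1 \, .
\end{equation}
Taking $t=\lfloor \sqrt{m} \rfloor$, we see that $w(m)=O(1)$ when $m \ge (3+\epsilon)D$. By Lemma~\ref{lem:line}, blocking one cell then costs $O(1/m)$ rather than $O(D/m)$.

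\subsection{Analysis of the Path Coupling}
\label{sec:analysis}

We now prove Theorem~\ref{thm:coupling}. Put $D=\Delta+1$. Consider two tuples that differ only at $u$, with $h(\sigma_u,\sigma'_u)=k$, and update the same vertex $v$ in both. If $v$ is not adjacent to $u$, its two boards are equal and we choose the same matching. This reduces the distance to zero if $v=u$, and leaves it unchanged otherwise.

If $v$ is adjacent to $u$, we turn $\sigma_u$ into $\sigma'_u$ one row at a time. Each intermediate set of cells has one cell per row and at most two per column, so each intermediate board of $v$ is a $(q,D)$-board. Consecutive boards satisfy Lemma~\ref{lem:line} with $b=1$, so their distributions are within $w(q)/(q-2D)$ in the metric $W$. There are $k$ such steps. Summing over the neighbors of $u$, we find that~\eqref{eq:pc} holds with
\[
\kappa = \frac{\Delta \, w(q)}{q-2D} \, ,
\]
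as long as this is less than $1$.

Suppose first that $q \ge 5D$. For $m > 4D$, Lemma~\ref{lem:cycle} gives $w(m)-3 \le (w(m-1)-3)/2$. Since $w(4D) \le 4D$, we get $w(q-1) \le 3+r$, where $r=(4D-3)\,2^{1-D}$. One more application of the lemma yields
\[
\kappa \le \frac{D-1}{3D} \left( 2 + \frac{D\,(2+r)}{3D-1} \right) \le \frac{8}{9} + \frac{1}{9} \left( r - \frac{6}{D} \right) .
\]
The quantity $r-6/D$ equals $-1/2$, $1/4$, and $1/8$ for $D=2,3,4$, and is negative for $D \ge 5$. Thus $\kappa \le 11/12$, which proves the first claim.

Now suppose that $q \ge (\alpha+\epsilon)\Delta$, and put $\theta_0 = 1/(\alpha+\epsilon-2)$. By~\eqref{eq:w} with $t=\lfloor \sqrt{q} \rfloor$,
\[
\kappa \le \theta_0 \left( 1 + \frac{1}{1-\theta_0} \right) + o(1)
\]
as $q \to \infty$. The main term is less than $1$ because $\theta_0 < (3-\sqrt{5})/2$. This proves the second claim.

\subsection{Random Matchings of a Dense Board}
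\label{sec:dense}

To prove Theorem~\ref{thm:gap}, we need in effect to replace the factor $w(q)$ in $\kappa$ by $1+o(1)$. We first show that the cells of a random perfect matching behave almost independently.

Call an $(m,D)$-board \emph{$\epsilon$-dense} if $m \ge (3+\epsilon)D$, where $0<\epsilon \le 1$. Such a board has $p_e \le 3/m$ and $D/(m-2D) \le 1/(1+\epsilon)$. Deleting at most $\epsilon m/10$ rows and as many columns leaves an $(\epsilon/2)$-dense board. Since we prove each lemma for all $\epsilon$, we may apply it to these smaller boards too.

From here on $m$ is large, and $\theta = 1/(1+\epsilon/2)$. Implied constants depend only on $\epsilon$ and on any integers we describe as fixed. All estimates are uniform over the boards and functions involved. We will twice use the following observation:
\begin{equation}
\label{eq:iterate}
\begin{gathered}
\text{if } y(t) \le 4t \text{ for all } t, \text{ and } y(t) \le \theta \, y(t-1) + O(1/m) \text{ for } m-\sqrt{m} \le t \le m, \\
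\text{then } y(m) = O(1/m).
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:sensitivity}
In an $\epsilon$-dense board, let $e$ be an open cell and $\Lambda$ a line not containing it. Conditioning on $e$ changes the law of the cell used in $\Lambda$ by $O(1/m)$ in total variation.
\end{lemma}

\begin{proof}
Let $y(m)$ be the largest total variation distance between the laws of this cell under $\mu^e$ and $\mu^{e'}$. The maximum is over $(m,D)$-boards, open cells $e,e'$ in a common line, and lines $\Lambda$ containing neither.

Follow the proof of Lemma~\ref{lem:cycle}. The probability that $\Lambda$ is row $j$ or row $j'$ is $O(1/m)$. Otherwise, the two matchings agree in $\Lambda$ if $j=j'$. If $j \ne j'$, we can couple them in $K^+$ so that they disagree in $\Lambda$ with probability at most $y(m-1)$. So $y(m) \le \theta \, y(m-1)+O(1/m)$, and $y(m)=O(1/m)$ by~\eqref{eq:iterate}.

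Finally, $\mu$ is the mixture of the $\mu^{e'}$ over the cells $e'$ in the row of $e$. At most one of these cells lies in $\Lambda$, and its weight is $O(1/m)$.
\end{proof}

\begin{lemma}
\label{lem:product}
Let $S$ be a matching of size $k$ in an $\epsilon$-dense board. If $k \le \epsilon m/10$, then $\mu[S] = \eee^{O(k^2/m)} \, p_S$. For every $k$, we have $\mu[S] \le (C/m)^k$, where $C$ depends only on $\epsilon$.
\end{lemma}

\begin{proof}
Fix an open cell $e_0=(i_0,c_0)$ and a row $i \ne i_0$. Let $e=(i,c)$ and $e'=(i,c')$ be distinct open cells outside column $c_0$, and form $K,K',K^+$ as in Lemma~\ref{lem:cycle}. Counting perfect matchings, we have
\[
\frac{p_e}{p_{e'}} = \frac{\mu_{K^+}(\text{the cell used in $*$ is open in } K)}{\mu_{K^+}(\text{the cell used in $*$ is open in } K')} \, .
\]
The same identity holds with all probabilities conditioned on $e_0$. The numerator and denominator on the right are at least $1-\theta$ by Lemma~\ref{lem:marginal}, and conditioning changes them by $O(1/m)$ by Lemma~\ref{lem:sensitivity}.

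Thus conditioning on $e_0$ multiplies the probabilities of all these cells $e$ by the same factor, up to $1+O(1/m)$. Their sum goes from $1-O(1/m)$ to $1$, so that factor is itself $1+O(1/m)$. Conditioning on the cells of $S$ one at a time gives the first claim.

For $k \le \epsilon m/10$, the second claim follows from the first. For larger $k$, apply~\eqref{eq:avoid} to the fully open board, with $B$ the set of blocked cells. This shows that there are at least $m!\,\eee^{-O(m)}$ perfect matchings. Hence $\mu[S] \le \eee^{O(m)} (m-k)!/m! \le \eee^{O(k)} (\eee/m)^k$.
\end{proof}

The next lemma is where we save the factor $w(q)$. It says that the row and column constraints, and the displacements they force, asymptotically add nothing to the variance of a linear function.

\begin{lemma}
\label{lem:variance}
In an $\epsilon$-dense board, let $X(\sigma)=\sum_{e \in \sigma} a_e$ for real weights $a_e$, and let $g$ be any function of $\sigma$. Then
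\begin{align}
\Var X &\le (1+O(1/m)) \sum_e p_e a_e^2 \, , \label{eq:linear} \\
\sum_e p_e \bigl( \mu^e(g)-\mu(g) \bigr)^2 &\le (1+O(1/m)) \Var g \, . \label{eq:bessel}
\end{align}
\end{lemma}

\begin{proof}
We first bound a second difference. Let $y(m)$ be the maximum absolute value of
\[
\Gamma = \bigl( \mu^e(X)-\mu^{e'}(X) \bigr) - \bigl( \mu^{e,e_0}(X)-\mu^{e',e_0}(X) \bigr) \, .
\]
The maximum is over $(m,D)$-boards, weights with $\|a\|_\infty \le 1$, open cells $e,e'$ in a common line, and open cells $e_0$ sharing no line with either. Clearly $y(m) \le 4m$.

Take $e=(i,c)$ and $e'=(i,c')$, and form $K,K',K^+$ as before. Let $\nu$ and $\nu'$ be the laws of the row matched to $*$ in $K$ and $K'$. Give column $*$ weight zero, and let $\psi(j) = \mu_{K^+}^{(j,*)}(X)$. Then
\[
\mu^e(X) = a_e + \sum_j \nu(j) \bigl( a_{(j,c')}+\psi(j) \bigr) \, , \qquad
\mu^{e'}(X) = a_{e'} + \sum_j \nu'(j) \bigl( a_{(j,c)}+\psi(j) \bigr) \, .
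\]
The same formulas hold after conditioning on $e_0$. Denote the conditioned quantities by $\nu_0$, $\nu'_0$, and $\psi_0$.

By Lemma~\ref{lem:sensitivity}, $\nu$ and $\nu'$ are within $O(1/m)$ of $\nu_0$ and $\nu'_0$. Also, any two values of $\psi$ differ by at most $2w(m-1)=O(1)$. Therefore
\[
\Gamma = \sum_j \bigl( \nu_0(j)-\nu'_0(j) \bigr) \bigl( \psi(j)-\psi_0(j) \bigr) + O(1/m) \, ,
\]
where the sum omits the row of $e_0$. By Lemma~\ref{lem:line}, $\nu_0$ and $\nu'_0$ are within total variation distance $\theta$. By definition, any two values of $\psi-\psi_0$ differ by at most $y(m-1)$. So $y(m) \le \theta \, y(m-1)+O(1/m)$, and~\eqref{eq:iterate} gives $y(m)=O(1/m)$.

Now let $\phi(I;J)$ be the expected weight of a random perfect matching of the board with rows $I$ and columns $J$ deleted. Given rows $i \ne i'$ and columns $c \ne c'$, choose a third column $c_0$ that is open in both rows. Open all of row $i$, which does not affect any $\phi(I;J)$ with $i \in I$, and apply the bound on $\Gamma$ with $e_0=(i',c_0)$. This gives
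\[
\phi(i;c)-\phi(i;c') = \phi(i,i';c,c_0)-\phi(i,i';c',c_0) + O(\|a\|_\infty/m) \, .
\]
By symmetry, the same holds with $i'$ in place of $i$ on the left. So the left side is independent of $i$ up to this error. Call a function of $(i,c)$ \emph{additive} if it is a function of $i$ plus a function of $c$. We have shown that $\phi(i;c)$ is uniformly within $O(\|a\|_\infty/m)$ of an additive function.

Define an operator $M$ on weight vectors indexed by the open cells $e=(i,c)$ by
\[
(Ma)_e = \mu^e(X)-\mu(X) = a_e + \phi(i;c) - \mu(X) \, .
\]
The sum $\sum_e p_e b_e (Ma)_e$ is the covariance of the linear functions with weights $a$ and $b$. So $M$ is self-adjoint in $L^2(p)$, and its top eigenvalue $\eta$ is the best constant in~\eqref{eq:linear}. Additive weights make $X$ constant, so $M$ annihilates them.

Suppose $Ma=\eta a$ with $\eta>0$ and $a \ne 0$. Then $a$ is not additive. Subtract from $a$ a nearest additive function in the supremum norm, and call the result $a'$. Since $\eta a = Ma'$, the vector $(\eta-1)a'$ is within $O(\|a'\|_\infty/m)$ of an additive function. But its distance from the additive functions is exactly $|\eta-1|\,\|a'\|_\infty$. Hence $\eta=1+O(1/m)$, proving~\eqref{eq:linear}.

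For~\eqref{eq:bessel}, take $a_e=\mu^e(g)-\mu(g)$. Then $\sum_e p_e a_e^2 = \Cov(X,g)$, and we apply Cauchy--Schwarz and~\eqref{eq:linear}.
\end{proof}

We also need to know how much several cells reveal about an arbitrary function.

\begin{lemma}
\label{lem:sample}
In an $\epsilon$-dense board, let $g$ have mean $0$ and variance $1$, and write $g_S=\mu^S(g)$. Let $S$ be a uniformly random $k$-element subset of a random perfect matching. Then $\Exp\, g_S^2 = O(k/m)$ for all $k$. If $k$ is fixed, then
\[
\Exp \Bigl( g_S - \sum_{e \in S} g_e \Bigr)^2 = o(1/m) \, .
\]
\end{lemma}

\begin{proof}
Reveal the cells of the matching in random order. The conditional expectations of $g$ form a martingale. After $j \le \epsilon m/10$ cells, the next cell is distributed according to the cell probabilities of the remaining board, divided by $m-j$. By~\eqref{eq:bessel}, the next increment has mean square $O(1/m)$. This proves the first claim for $k \le \epsilon m/10$. For larger $k$ it follows from $\Exp\, g_S^2 \le 1$.

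For the second claim, fix $\ell>k$, and let $e_1,\dots,e_\ell$ be \emph{independent} cells with law $p/m$. In the rest of this proof, expectations and $L^2$ norms refer to these cells. For $j \le \ell$, let $F_j = g_{\{e_1,\dots,e_j\}}$ if $e_1,\dots,e_j$ form a matching of size $j$, and let $F_j=0$ otherwise.

By Lemma~\ref{lem:product}, each ordered matching of size $j$ has the same probability in this model as in the revealing process, up to a factor $1+O(1/m)$. This has two consequences. First, $\|F_\ell\|^2 \le C'\ell/m$ for large $m$, where $C'$ depends only on $\epsilon$. Second, the martingale property gives
\[
\bigl\| F_j - \Exp[F_\ell \mid e_1,\dots,e_j] \bigr\| \le O(1/m) \, \|F_\ell\| = O(m^{-3/2}) \, .
\]

Consider the Hoeffding decomposition~\cite{hoeffding} of $F_\ell$ into orthogonal components indexed by subsets of $[\ell]$. Conditioning on $e_1,\dots,e_k$ keeps the components indexed by subsets of $[k]$. Since $F_\ell$ is symmetric, these carry a fraction $\binom{k}{s}/\binom{\ell}{s} \le (k/\ell)^s$ of the squared norm at order $s$. So the surviving components of order at least $2$ have total squared norm at most $C'k^2/(\ell m)$. By the last display with $j=0$ and $j=1$, those of order $0$ and $1$ add up to $\sum_{j \le k} g_{e_j}$, with an error of norm $O(m^{-3/2})$. Thus
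\[
\limsup_{m \to \infty} \; m \, \Bigl\| F_k - \sum_{j \le k} g_{e_j} \Bigr\|^2 \le \frac{C'k^2}{\ell} \, .
\]
Let $\ell \to \infty$, and use Lemma~\ref{lem:product} to return to the law of $S$.
\end{proof}

\subsection{Contraction in the Euclidean Norm}

Assume from now on that $q \ge (3+\epsilon)\Delta$, and put $x=q-2\Delta \ge q/3$. Let $uv$ be an edge, and condition a uniformly random packing on all the other vertices. Let $H$ and $H'$ be the boards these vertices leave to $u$ and $v$. Both are $\epsilon$-dense $(q,\Delta)$-boards. We write $\mu,p$ for the quantities belonging to $H$, and $\mu',p'$ for those belonging to $H'$.

The pair $(\sigma,\tau)=(\sigma_u,\sigma_v)$ has law $\mu \times \mu'$ conditioned on $\sigma \cap \tau=\emptyset$. The conditional expectation of a function $g(\tau)$ given $\sigma$ is therefore
\[
Tg(\sigma) = \mu'(g \mid \tau \cap \sigma = \emptyset) \, .
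\]
We show that $T$ contracts standard deviations under the unconditioned measures.

\begin{lemma}
\label{lem:pair}
As $q \to \infty$, we have $\sd_\mu(Tg) \le \dfrac{1+o(1)}{x} \, \sd_{\mu'}(g)$.
\end{lemma}

\begin{proof}
Let $g$ have mean $0$ and variance $1$ under $\mu'$. Define $g_S$ as in Lemma~\ref{lem:sample} for the board $H'$, with $g_S=0$ if $\mu'[S]=0$. By inclusion--exclusion, $Tg=N/Z$, where
\[
Z(\sigma) = \sum_{S \subseteq \sigma} (-1)^{|S|} \mu'[S] \, , \qquad
N(\sigma) = \sum_{S \subseteq \sigma} (-1)^{|S|} \mu'[S] \, g_S \, .
\]
If we replace $\mu'[S]$ by $p'_S$ and $g_S$ by $\sum_{e \in S} g_e$, these sums become $Z_0$ and $Z_0 Y$, where
\[
Z_0(\sigma) = \prod_{e \in \sigma} (1-p'_e) \, , \qquad
Y(\sigma) = - \sum_{e \in \sigma} \frac{p'_e \, g_e}{1-p'_e} \, .
\]
We will show that $Y$ is the main term of $Tg$. Unless marked otherwise, means and norms below are with respect to $\mu$.

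\medskip\noindent\emph{The main term.}
Let $a_e$ be the weights of the linear function $Y$. Since $p_e,p'_e \le 1/x$, inequality~\eqref{eq:bessel} for $H'$ gives
\[
\sum_e p_e a_e^2 \le \frac{1+o(1)}{x^2} \sum_e p'_e \, g_e^2 \le \frac{1+o(1)}{x^2} \, .
\]
By~\eqref{eq:linear} for $H$, and by Cauchy--Schwarz,
\begin{equation}
\label{eq:Y}
\sd(Y) \le \frac{1+o(1)}{x} \quad \text{and} \quad \|Y\|_2 = O(q^{-1/2}) \, .
\end{equation}

\medskip\noindent\emph{The denominator.}
Lemma~\ref{lem:product} implies that $|\mu'[S]-p'_S| \le (k^2/q)(C_1/q)^k$ for every $S \subseteq \sigma$ of size $k$, where $C_1$ is a constant. (Both terms vanish if some cell of $S$ is not an open cell of $H'$.) Summing over $S$ shows that $Z=Z_0+O(1/q)$ for every $\sigma$. Also $(1-3/q)^q \le Z_0 \le 1$, and $\ln Z_0$ is a linear function with weights $O(1/q)$. Its variance is $O(1/q)$ by~\eqref{eq:linear}. Hence
\begin{equation}
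\label{eq:Z}
|Z-Z_0| = O(1/q) \, , \qquad 1/Z = O(1) \, , \qquad \sd(1/Z) = O(q^{-1/2}) \, .
\end{equation}

\medskip\noindent\emph{The numerator.}
Write $R = N-Z_0Y = \sum_{k \ge 2} (-1)^k U_k$, where
\[
U_k(\sigma) = \sum_{S \subseteq \sigma, \, |S|=k} \xi(S) \, , \qquad
\xi(S) = \mu'[S] \, g_S - p'_S \sum_{e \in S} g_e \, .
\]
Let $\beta_k = \binom{q}{k} (\Exp\, \xi(S)^2)^{1/2}$, where $S$ is a random $k$-element subset of $\sigma$. Then $|\Exp\, U_k| \le \beta_k$. For any $f(\sigma)$ of mean $0$ and variance $1$, we have $\Cov(U_k,f)=\binom{q}{k} \Exp[\xi(S)\,\mu^S(f)]$. So the first part of Lemma~\ref{lem:sample}, applied to $H$, gives
\[
\sd(U_k) \le O\bigl( \sqrt{k/q} \bigr) \, \beta_k \, .
\]

It remains to bound $\beta_k$. In the following sums, $S$ ranges over the matchings of size $k$ in $H'$. By Lemma~\ref{lem:product},
\[
\beta_k^2 = \binom{q}{k} \sum_S \mu[S] \, \xi(S)^2 \le \frac{C^k}{k!} \sum_S \xi(S)^2 \, .
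\]
Let $\Exp'$ denote expectation over a random $k$-element subset of a sample from $\mu'$. Using Lemmas~\ref{lem:product}--\ref{lem:sample} and $\sum_e p'_e=q$, we bound the two parts of $\xi$ separately:
\begin{align*}
\sum_S \mu'[S]^2 g_S^2 &\le \frac{C^k}{k!} \, \Exp' g_S^2 = O\!\left( \frac{C^k k}{k!\,q} \right) , \\
\sum_S (p'_S)^2 \Bigl( \sum_{e \in S} g_e \Bigr)^2 &\le \left( \frac{3}{q} \right)^{k} k \, \frac{q^{k-1}}{(k-1)!} \sum_e p'_e \, g_e^2 = O\!\left( \frac{3^k k^2}{k!\,q} \right) .
\end{align*}
Thus $\sqrt{q}\,\beta_k \le C_2^k/k!$ for all $k$, where $C_2$ is a constant.

When $k$ is fixed we can do better. In that case $p'_S=(1+O(1/q))\,\mu'[S]$, so the second part of Lemma~\ref{lem:sample} gives
\[
\sum_S \xi(S)^2 \le \frac{C^k}{k!} \, \Exp' \Bigl( g_S - (1+O(1/q)) \sum_{e \in S} g_e \Bigr)^2 = o(1/q) \, .
\]
By dominated convergence, $\sum_k \sqrt{k}\,\beta_k = o(q^{-1/2})$. We conclude that
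\begin{equation}
\label{eq:R}
|\Exp R| = o(q^{-1/2}) \quad \text{and} \quad \sd(R) = o(1/q) \, .
\end{equation}

\medskip
Finally, write
\[
Tg = Y + \frac{(Z_0-Z)\,Y}{Z} + \frac{R-\Exp R}{Z} + \frac{\Exp R}{Z} \, .
\]
By~\eqref{eq:Y}, \eqref{eq:Z}, and~\eqref{eq:R}, the first term has standard deviation at most $(1+o(1))/x$, and each of the others has standard deviation $o(1/q)$.
\end{proof}

Let $\rho$ be the largest correlation between a function of $\sigma$ and a function of $\tau$ under their joint law. Let $T'$ be the conditional expectation in the other direction, which is the adjoint of $T$ under that law. Then $\rho^2$ is an eigenvalue of $TT'$ with a nonconstant eigenfunction $f$. Applying Lemma~\ref{lem:pair} to both $T$ and $T'$ bounds $\sd_\mu(TT'f)=\rho^2 \sd_\mu(f)$, and gives
\begin{equation}
\label{eq:rho}
\rho \le \frac{1+o(1)}{q-2\Delta} \, .
\end{equation}

\subsection{The Spectral Gap}
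\label{sec:gap}

We can now prove Theorem~\ref{thm:gap}. Let $\rho$ denote the largest of the above correlations, over all edges and all conditionings. By~\eqref{eq:rho}, we have $\Delta\rho \le (1+o(1))/(1+\epsilon) \le 1-\epsilon/3$ once $q$ is large.

Work in $L^2(\Omega)$ with the uniform measure. Let $E_v$ be conditional expectation given all vertices except $v$. Put $Q_v=I-E_v$ and $Q=\sum_v Q_v$, so that the transition matrix is $I-Q/n$. If $u$ and $v$ are not adjacent, the projections $Q_u$ and $Q_v$ commute, so $Q_uQ_v \succeq 0$.

Suppose instead that $uv$ is an edge, and condition on the other vertices. If $f$ has mean zero, then $E_uf$ and $E_vf$ are mean-zero functions of $\sigma_v$ and $\sigma_u$ respectively. Setting $s=\|E_uf\|^2+\|E_vf\|^2$, we get
\[
s = \langle f, E_uf+E_vf \rangle \le \|f\| \sqrt{(1+\rho)\,s} \, ,
\]
so $s \le (1+\rho)\|f\|^2$. Thus every nonzero eigenvalue of $Q_u+Q_v$ is at least $1-\rho$. Equivalently, $(Q_u+Q_v)^2 \succeq (1-\rho)(Q_u+Q_v)$, or
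\[
Q_uQ_v+Q_vQ_u \succeq -\rho\,(Q_u+Q_v) \, .
\]

Summing over all pairs of vertices gives $Q^2 \succeq (1-\Delta\rho)\,Q$. Every nonzero eigenvalue of $Q$ is therefore at least $\epsilon/3$. By irreducibility, the kernel of $Q$ consists of the constants, so the spectral gap is at least $\epsilon/(3n)$. The transition matrix is an average of projections and has no negative eigenvalues. The stated bound on $\tmix$ now follows from $|\Omega| \le (q!)^n$ and the usual spectral estimate~\cite[Chapter 12]{LPW}.

For fixed $q$, we use a theorem of Chen, Liu, and Vigoda~\cite{CLV}; see~\cite{BCCPSV} for interactions that vary from edge to edge. It applies to a spin system with pairwise interactions on a graph of bounded degree. Suppose there are constants $b,\eta>0$ such that, under every feasible pinning,
\begin{enumerate}
\item[(i)] the Glauber dynamics is irreducible;
\item[(ii)] every feasible value of a spin has probability at least $b$; and
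\item[(iii)] $\Var \sum_v f_v(\sigma_v) \le (1+\eta) \sum_v \Var f_v(\sigma_v)$ for all functions $f_v$, which is $\eta$-spectral independence.
\end{enumerate}
Then $\tmix(\delta)=O(n \log (n/\delta))$.

The argument in Section~\ref{sec:glauber} gives (i). It also gives (ii) with $b=(q!)^{-\Delta-1}$, since it sets $\sigma_v$ to any feasible value by changing at most $\Delta+1$ vertices. Condition (iii) follows from the gap, as observed in~\cite{AJKPV}. Indeed, our bound on $Q$ holds under any pinning, with the sum taken over unpinned vertices. So for $f=\sum_v f_v(\sigma_v)$,
\[
\Var f \le \frac{3}{\epsilon} \sum_v \|Q_v f\|^2 \le \frac{3}{\epsilon} \sum_v \Var f_v(\sigma_v) \, .
\]
This completes the proof of Theorem~\ref{thm:gap}.

\subsection{Counting}

To prove Corollary~\ref{cor:count}, note that the board of a vertex is a bipartite graph with minimum degree at least $q/2$. For such graphs, Jerrum and Sinclair~\cite{jerrum-sinclair} sample a perfect matching to within total variation distance $\delta$ in time polynomial in $q$ and $\log(1/\delta)$. We can therefore simulate the dynamics, and sample almost uniform packings of any spanning subgraph of $G$, in polynomial time.

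Now add the edges of $G$ one at a time, starting from the empty graph, which has $(q!)^n$ packings. Adding $uv$ multiplies the count by the probability that $\sigma_u \cap \sigma_v=\emptyset$ in a random packing of the previous graph. Conditioning on all vertices but $v$ and applying~\eqref{eq:avoid}, we see that this probability is at least $4^{-q/(q-2\Delta)} \ge 1/64$. As in~\cite{jerrum}, polynomially many samples estimate each factor well enough to approximate the product.

\section{Further Improvement}

A constant factor still separates our bound from the bound $\Delta+o(\Delta)$ for existence, and we have not reached the point $2\Delta+2$ down to which the dynamics is known to be irreducible. The constant $3$ comes from the denominator $q-2\Delta$ in Lemma~\ref{lem:marginal}, which is essentially sharp. If we block all but one cell $e$ of a $\Delta \times \Delta$ square, a direct count gives $p_e=1/(q-2\Delta+2)$. However, producing this board requires the neighbors of a vertex to fill the square with almost no overlap, which ought to be very unlikely in a random packing. An analysis that discounts such boards may well reach $2\Delta$ or below.

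It would also be good to make Theorem~\ref{thm:gap} quantitative. We have not computed $q_0$, and the constant in its $O(n \log n)$ bound depends badly on $q$. We expect the mixing time to be $O(n \log (nq))$ throughout its range, as it is in Theorem~\ref{thm:coupling}.

\end{document}
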